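\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cJ}{\mathcal{J}}

\title{Interpolated configuration counts for projective planes, generalized polygons and Moore graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can the prime power conjecture for projective planes, or even the Bruck--Ryser theorem, be proved by counting configurations? We give a negative answer for arguments that use small configurations and linear inequalities. For every integer $n\ge 2$ we construct formal numbers of configurations in a plane of order $n$. They are polynomials in $n$, they satisfy the extension and product identities of a genuine plane, they are integers, and they are non-negative for configurations with at most $\sqrt n/4$ elements. Except for integrality, the same holds for Moore graphs of every diameter and for generalized $m$-gons for every $m\ge3$. It follows that a Sherali--Adams refutation of the existence of any of these structures has degree greater than $\sqrt{\delta}/8$, where $\delta$ is the least valency. A real Nullstellensatz refutation has degree greater than half the size of the smallest vertex class.
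\end{abstract}

\maketitle

\section{Introduction}

All known finite projective planes have prime power order, and it is conjectured that there are no others. The only general obstruction is the Bruck--Ryser theorem \cite{BR}, and order $10$ was excluded by computer \cite{LTS}. More is known for two related families. A Moore graph of valency $d\ge3$ and diameter at least $2$ has diameter exactly $2$ and $d\in\{3,7,57\}$ \cite{HS,BI,Dam}. A finite thick generalized $m$-gon with $m\ge 3$ has $m\in\{3,4,6,8\}$ \cite{FH}. These three theorems are proved through quadratic forms or eigenvalue multiplicities.

A more elementary way to attack a hypothetical structure is to count the copies of small configurations in it. These numbers satisfy many identities, and a contradiction appears if one of them is forced to be negative or fractional. Glynn \cite{Gly} developed such a calculus for projective planes (see also \cite{KKLPW}). It expresses every count through the counts of the configurations in which each element has at least three incidences. This leaves the following question.

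\begin{question}\label{q:main}
Can the identities between configuration counts, together with integrality and non-negativity, exclude the projective planes of non prime-power order?
\end{question}

We show that they cannot, as long as non-negativity is used only for configurations with at most $\sqrt n/4$ elements. A configuration is regarded as a graph whose vertices are coloured as points and lines. The rules (C0)--(C3) of \S\ref{sub:rules} count the ways of extending an embedded configuration by one element or by one path.

\begin{theorem}\label{thm:planes}
For every integer $n\ge2$ there is an integer-valued function $\varphi$ on finite configurations, playing the role of the number of embeddings in a plane of order $n$, such that:
\begin{itemize}
\item $\varphi$ satisfies the counting rules {\rm(C0)--(C3)}, and $\varphi(\emptyset)=1$;
\item $\varphi(G)\varphi(H)$ is the sum of the values of $\varphi$ on all the ways of overlapping $G$ and $H$;
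\item $|\Aut(G)|$ divides $\varphi(G)$ and the corresponding number $\ind(G)$ of induced embeddings;
\item $\ind(G)\ge0$ whenever $G$ has at most $\sqrt{n+1}/4$ elements.
\end{itemize}
For a fixed $G$, the number $\varphi(G)$ is a polynomial in $n$.
\end{theorem}

The proof occupies \S\S\ref{sec:generic}--\ref{sec:criteria}, with the calculations postponed to \S\ref{sec:calc}. We first prove a converse to Glynn's reduction: the counts which it leaves undetermined can be prescribed freely (Theorem \ref{thm:free}). We then set them all to zero. The argument applies equally to Moore graphs and generalized polygons, where only the divisibility statement is lost. In \S\ref{sec:refut} we deduce lower bounds in proof complexity (Theorem \ref{thm:refut}). They show that the theorems of Bruck--Ryser, Hoffman--Singleton, Bannai--Ito, Damerell and Feit--Higman have no proof of small degree in the Sherali--Adams hierarchy \cite{SA}.

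Several ingredients come from earlier work. The removal of elements with few incidences is Glynn's. Open and confined configurations go back to Hall \cite{Hall}; see \cite{FS} for polygons. The passage between homomorphisms and embeddings is standard \cite{Lov}. Lower bounds obtained by evaluating counting polynomials at impossible parameters appear in the work of Grigoriev \cite{Gri} and Potechin \cite{Pot}, and Kraj\'i\v{c}ek \cite{Kra} used Euler characteristics of infinite structures for a similar purpose. The closest result that we know is due to Dantchev and Martin \cite{DM}. It gives polynomial Sherali--Adams lower bounds for the clausal translation of a first-order sentence with only infinite models. That translation contains no cardinality equations, so it does not cover the valency and unique path equations used here.

The scope of the result is limited in three ways. Question \ref{q:main} concerns a method of proof, and we do not know it as a published conjecture. We decide no open existence problem, and the positivity statement says nothing about small cases such as $n=12$ or $d=57$. Finally, we do not treat arguments that use the non-negativity of squares. These can be stronger, as explained in \S\ref{sec:app}.

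\begin{question}
Can the bound $\sqrt{n+1}/4$ in Theorem \ref{thm:planes} be replaced by one that is linear in $n$?
\end{question}

\tableofcontents

\section{Preliminaries}

This section sets up a common notation for the three families and states the counting rules. We write $(a)_k=a(a-1)\cdots(a-k+1)$.

\subsection{Moore structures}
Fix $\varepsilon\in\{1,2\}$ and an integer $\ell\ge2$. A \emph{graph} is a finite simple graph whose vertices $v$ have colours $c(v)\in\mathbb Z/\varepsilon\mathbb Z$, such that every edge joins a colour $c$ to the colour $c+1$. Isomorphisms preserve colours. A cycle is \emph{short} if its length is at most $2\ell$.

Fix integers $d_c\ge3$ with $d_c=d_{c+\ell+1}$, and let $\delta=\min_c d_c$. The valencies $d_0$ and $d_1$ can differ only if $\varepsilon=2$ and $\ell$ is odd. Put
\[
\cJ=\{j: 0\le j\le \ell,\ j\equiv\ell \bmod \varepsilon\},\qquad
b_0(c)=1,\qquad b_j(c)=d_c\prod_{i=1}^{j-1}(d_{c+i}-1),\qquad
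N_{c+\ell}=\sum_{j\in\cJ}b_j(c).
\]
If $\varepsilon=2$ and $\ell$ is odd, then $N_{c+1}=d_c\sum_{i=0}^{(\ell-1)/2}(d_0-1)^i(d_1-1)^i$. Otherwise all valencies are equal. In both cases
\begin{equation}\label{eq:N}
N_cd_c=N_{c+1}d_{c+1}\qquad\text{and}\qquad N_{c+1}\ge d_c(\delta-1).
\end{equation}

\begin{definition}
A \emph{Moore structure} is a graph without short cycles which has $N_c$ vertices of colour $c$, each of valency $d_c$.
\end{definition}

In a Moore structure, the paths from a vertex $y$ with length in $\cJ$ have distinct ends, and there are $N_{c(y)+\ell}$ of them. So exactly one of them ends at each vertex of colour $c(y)+\ell$. For $\varepsilon=1$ we obtain the Moore graphs of diameter $\ell$. For $\varepsilon=2$ we obtain the incidence graphs of generalized $(\ell+1)$-gons of order $(d_0-1,d_1-1)$. The \emph{plane case} is $\varepsilon=\ell=2$, with $d_c=n+1$ and $N_c=n^2+n+1$.

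\subsection{Counting rules}\label{sub:rules}
A \emph{tuple over} a graph $G$ is a list of vertices of prescribed colours, each of which is a vertex of $G$ or a new vertex outside $G$. Repetitions are allowed. Two tuples are identified if they differ by a renaming of the new vertices. A sum over tuples can be carried out one entry at a time, in any order, provided that $G$ is enlarged by the entries already chosen. We call this \emph{Fubini's rule}. A walk or path \emph{over} $G$ between two vertices of $G$ is given by the tuple of its inner vertices. Its edges need not belong to $G$.

We write $G+u$, $G+yu$ and $G\cup P$ for the graph obtained by adding a vertex, an edge or a walk. Adding something that is already present changes nothing.

\begin{definition}
A real function $\varphi$ on isomorphism classes of graphs satisfies the \emph{counting rules} if the following hold for every graph $G$:
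\begin{itemize}
\item[(C0)] $\varphi(G)=0$ if $G$ has a short cycle;
\item[(C1)] $\sum_u\varphi(G+u)=N_c\,\varphi(G)$, where $u$ ranges over the vertices of colour $c$ over $G$;
\item[(C2)] $\sum_u\varphi(G+yu)=d_{c(y)}\,\varphi(G)$ for $y\in G$, where $u\ne y$ ranges over the vertices of colour $c(y)+1$ over $G$;
\item[(C3)] $\sum_P\varphi(G\cup P)=\varphi(G)$ for distinct $y,z\in G$ with $c(z)=c(y)+\ell$, where $P$ ranges over the paths over $G$ from $y$ to $z$ with length in $\cJ$.
\end{itemize}
It is a \emph{census} if moreover $\varphi(\emptyset)=1$.
\end{definition}

The number of injective homomorphisms from $G$ to a given Moore structure is a census. By inclusion and exclusion, the number of induced embeddings is then
\begin{equation}\label{eq:ind}
\ind(G)=\sum_{H\supseteq G,\ V(H)=V(G)}(-1)^{|E(H)|-|E(G)|}\varphi(H).
\end{equation}
We take \eqref{eq:ind} as the definition of $\ind$ for an arbitrary census.

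\subsection{Confined graphs}
Suppose that $G$ is obtained from $G'$ by joining two vertices of $G'$, possibly equal, by a path of length $\ell$ whose inner vertices are new. This path is called a \emph{thread} of $G$. A \emph{piece} of $G$ is an isolated vertex, a vertex of valency one, or a thread. Its \emph{inner vertices} are the vertex itself in the first two cases, and the $\ell-1$ new vertices in the third.

\begin{definition}
A graph is \emph{confined} if it is non-empty and has no piece. It is \emph{open} if it has no confined subgraph.
\end{definition}

In the plane case, a non-empty graph is confined exactly when all its valencies are at least $3$.

\section{Generic solution of the counting rules}\label{sec:generic}

\begin{lemma}[Reduction formula]\label{lem:red}
Let $G$ be a graph without short cycles, and let $G'$ be obtained by deleting the inner vertices of a piece of $G$. Every solution of the counting rules satisfies
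\[
\varphi(G)=\alpha\,\varphi(G')-\sum_H\varphi(H).
\]
Here $\alpha\in\{N_c,d_c,1\}$, and $H$ runs over a list of graphs which contain $G'$ and have fewer vertices than $G$. The list does not depend on the valencies.
\end{lemma}

\begin{proof}
Apply (C1), (C2) or (C3) to $G'$, according to the type of the piece. The ends of a thread are distinct, since $G$ has no short cycle. Exactly one term has the largest possible number of new vertices, and this term is $\varphi(G)$.
\end{proof}

\begin{theorem}\label{thm:free}
A solution of the counting rules is determined by its values on the empty graph and on the confined graphs without short cycles. Conversely, every real function on the confined graphs without short cycles extends to a census.
\end{theorem}

\begin{proof}
The first statement follows from (C0) and Lemma \ref{lem:red}, by induction on the number of vertices. The second follows from Lemmas \ref{lem:confl} to \ref{lem:short}.
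\end{proof}

So the counting rules imply no relation at all between the numbers of confined subgraphs without short cycles.

\section{Interpolated census}\label{sec:census}

\begin{definition}
The \emph{interpolated census} is the unique census which vanishes on all confined graphs. In \S\S\ref{sec:census}--\ref{sec:refut} it is denoted by $\varphi$.
\end{definition}

\begin{proposition}\label{prop:vanish}
For every graph $G$, the number $\varphi(G)$ is a polynomial in the valencies with integer coefficients. It is zero if $G$ has a short cycle or is not open.
\end{proposition}

\begin{proof}
The first statement follows by induction from Lemma \ref{lem:red}.

For the second, let $G$ contain a confined subgraph $K$. We may assume that $G$ has no short cycle and has a piece. No inner vertex of this piece lies in $K$. This is clear for a vertex of valency at most one. If an inner vertex of a thread lay in $K$, then both of its edges would lie in $K$, and the whole thread would be a thread of $K$. Hence every graph on the right side of Lemma \ref{lem:red} contains $K$, and we conclude by induction.
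\end{proof}

Here are some values in the plane case, with $N=n^2+n+1$.
\[
\begin{array}{|l|c|c|}
\hline
G & \varphi(G) & |\Aut(G)|\\ \hline\hline
\text{point} & N & 1\\
\text{incident point and line} & N(n+1) & 1\\
\text{triangle} & N(N-1)n^2 & 6\\
\text{four points and their six joining lines} & N(N-1)n^2(n-1)^2 & 24\\
\text{Fano configuration} & 0 & 168\\ \hline
\end{array}
\]
A confined graph without short cycles has at least $14$ vertices in this case. So on smaller graphs, $\varphi$ is the polynomial that interpolates the true counts in the planes of prime power order.

\section{Criteria checking}\label{sec:criteria}

In this section we check three further conditions that the counts of a genuine Moore structure satisfy. Together with Proposition \ref{prop:vanish}, they prove Theorem \ref{thm:planes}.

\subsection{Product criterion}

\begin{proposition}\label{prop:prod}
For all graphs $G$ and $H$,
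\[
\varphi(G)\varphi(H)=\sum_\iota\varphi(\iota(G)\cup H),
\]
where $\iota$ ranges over the tuples over $H$ which are indexed by $V(G)$, respect colours, and have distinct entries.
\end{proposition}

\begin{proof}
Fix $H$, and let $\varphi_H(G)$ be the right side. It satisfies (C0), and it vanishes on confined graphs by Proposition \ref{prop:vanish}.

Choosing a path $P$ over $G$ and then a placement of $G\cup P$ is the same as choosing a placement $\iota$ of $G$ and then a path over $\iota(G)\cup H$. So (C3) for $\varphi$ implies (C3) for $\varphi_H$. The same argument gives (C1) and (C2). By Theorem \ref{thm:free}, $\varphi_H=\varphi_H(\emptyset)\varphi=\varphi(H)\varphi$.
\end{proof}

\subsection{Divisibility criterion}

\begin{proposition}\label{prop:div}
In the plane case, $|\Aut(G)|$ divides $\varphi(G)$ and $\ind(G)$, for every graph $G$ and every $n\ge 2$.
\end{proposition}

\begin{proof}
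We prove the statement for $\varphi$ by induction on the number of vertices. It is trivial if $G$ is empty or confined. Otherwise there is a colour for which the set $X$ of vertices of that colour and of valency at most two is non-empty. Let $G'=G-X$ and $\Gamma=\Aut(G)$. The group $\Gamma$ preserves $X$ and $G'$.

The \emph{type} of $x\in X$ is its set of neighbours, which is a subset of $G'$. Let $k_\tau$ be the number of vertices of type $\tau$. Let $a_\tau=N$, $n+1$ or $1$ according as $|\tau|=0$, $1$ or $2$. Let $T$ be the set of tuples $u=(u_x)_{x\in X}$ over $G'$ in which distinct vertices of the same type receive distinct entries. For $u\in T$, form $H_u$ from $G'$ by adding each $u_x$ and joining it to the neighbours of $x$. Then
\begin{equation}\label{eq:div}
\sum_{u\in T}\varphi(H_u)=\varphi(G')\prod_\tau(a_\tau)_{k_\tau}.
\end{equation}
To see this, sum over one entry at a time. An unrestricted entry of type $\tau$ gives the factor $a_\tau$, by (C1), (C2) or (C3). Each earlier entry of the same type must be excluded. Such a choice leaves the graph unchanged, so it lowers the factor by one.

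The kernel of $\Gamma\to\Aut(G')$ has order $\prod_\tau k_\tau!$. Since $k!$ divides $(a)_k$, the induction hypothesis shows that $|\Gamma|$ divides the right side of \eqref{eq:div}.

The group $\Gamma$ acts on $T$ through its actions on $X$ and on $G'$. The stabilizer $\Gamma_u$ acts on $H_u$ by automorphisms, sending $u_x$ to $u_{\gamma x}$. This action is faithful. Indeed, an element acting trivially fixes $G'$ pointwise, so it preserves types, and the entries of a given type are distinct.

The tuple whose entries are all new and distinct is fixed by $\Gamma$, and it contributes $\varphi(G)$ to \eqref{eq:div}. For every other tuple, $H_u$ has fewer vertices than $G$, so $|\Gamma_u|$ divides $\varphi(H_u)$. Its orbit therefore contributes a multiple of $|\Gamma|$. Hence $|\Gamma|$ divides $\varphi(G)$.

Finally, $\Gamma$ permutes the graphs $H$ in \eqref{eq:ind}, and the stabilizer of $H$ is a subgroup of $\Aut(H)$. So every orbit contributes a multiple of $|\Gamma|$ to $\ind(G)$.
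\end{proof}

\subsection{Positivity criterion}
By \eqref{eq:N}, the edge density $p=d_c/N_{c+1}$ does not depend on $c$, and $p\le1/(\delta-1)\le 2/\delta$. Put
\[
w(G)=p^{|E(G)|}\prod_{v\in V(G)}N_{c(v)},\qquad \psi(G)=\varphi(G)/w(G).
\]

\begin{proposition}\label{prop:pos}
Let $G$ have $k$ vertices, with $16k^2\le\delta$. Then $\ind(G)>0$ if $G$ is open and has no short cycle, and $\ind(G)=0$ otherwise.
\end{proposition}

\begin{proof}
In the second case every term of \eqref{eq:ind} vanishes, by Proposition \ref{prop:vanish}. In the first case, Lemma \ref{lem:est} gives $\psi(G)\ge1/2$, and $|\psi(H)|\le3/2$ for every $H$ on the same vertices. So
\[
\frac{\ind(G)}{w(G)}\ge\frac12-\frac32\left((1+p)^{k^2/2}-1\right)\ge\frac12-\frac32\left(e^{1/16}-1\right)>0.\qedhere
\]
\end{proof}

\section{No linear refutation of small degree}\label{sec:refut}

Let $\Omega$ be a set with $N_c$ elements of colour $c$. Take a variable $x_e$ for each possible edge $e$ on $\Omega$, and work modulo the relations $x_e^2=x_e$. Write $x_G=\prod_{e\in E(G)}x_e$. The \emph{axioms} are the following polynomials:
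\begin{itemize}
\item $x_Z$, for each short cycle $Z$ on $\Omega$;
\item $\sum_u x_{yu}-d_{c(y)}$, for each $y\in\Omega$;
\item $\sum_P x_P-1$, for all distinct $y,z\in\Omega$ with $c(z)=c(y)+\ell$, summed over the paths on $\Omega$ from $y$ to $z$ with length in $\cJ$.
\end{itemize}
Their common zeros are exactly the Moore structures on $\Omega$.

\begin{definition}
A \emph{Sherali--Adams refutation} of degree $k$ is an identity
\begin{equation}\label{eq:SA}
-1=\sum_i\lambda_i m_ia_i+\sum_j\mu_jt_j,\qquad \lambda_i\in\mathbb R,\quad\mu_j\ge0.
\end{equation}
Here each $m_i$ is a monomial and each $a_i$ is an axiom, with $\deg m_i+\deg a_i\le k$. Each $t_j$ is a product of at most $k$ factors of the form $x_e$ or $1-x_e$. It is a \emph{Nullstellensatz refutation} if the second sum is absent.
\end{definition}

\begin{theorem}\label{thm:refut}
For all $\varepsilon$, $\ell$ and valencies as above, every Sherali--Adams refutation has degree greater than $\sqrt\delta/8$. Every Nullstellensatz refutation has degree greater than $\frac12\min_cN_c$. Both statements remain true if $x_K$ is added as an axiom for every confined graph $K$ on $\Omega$.
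\end{theorem}

\begin{proof}
For a graph $G$ on a subset of $\Omega$, with $k_c$ vertices of colour $c$, put
\[
L(x_G)=\frac{\varphi(G)}{\prod_c(N_c)_{k_c}}.
\]
By (C1), adding an isolated vertex does not change this quotient. So $L$ is a well-defined linear functional, and $L(1)=1$.

Assume that $2k\le\min_cN_c$, and consider a product $ma$ as in \eqref{eq:SA}. If $a$ is the monomial of a short cycle or of a confined graph, then $L(ma)=0$ by Proposition \ref{prop:vanish}.

Otherwise let $G$ be the graph of $m$, with the vertex $y$, or the vertices $y$ and $z$, added. Every graph in the corresponding rule (C2) or (C3) has at most $2k$ vertices. A tuple over $G$ with $r_c$ new vertices of colour $c$ is realized in $\Omega$ in exactly $\prod_c(N_c-k_c)_{r_c}$ ways, and this number is non-zero. Hence $\prod_c(N_c)_{k_c}\cdot L(ma)$ is the difference of the two sides of that rule, which is zero. Applying $L$ to a Nullstellensatz refutation would give $-1=0$.

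Now assume that $k\le\sqrt\delta/8$. Then $2k\le\min_cN_c$ by \eqref{eq:N}. A product $t_j$ involves a set $U$ of at most $2k$ vertices. It is a sum of polynomials $x_G\prod_{e\notin E(G)}(1-x_e)$, where $G$ is a graph with vertex set $U$ and $e$ runs over the possible edges on $U$. On such a polynomial, $L$ takes the value $\ind(G)/\prod_c(N_c)_{k_c}$. This is non-negative by Proposition \ref{prop:pos}. Applying $L$ to \eqref{eq:SA} would give $-1\ge0$.
\end{proof}

\section{Calculations}\label{sec:calc}

This section contains the existence proof for Theorem \ref{thm:free} and the estimate used in Proposition \ref{prop:pos}. We first construct formal numbers of homomorphisms, and then pass to embeddings.

\subsection{Non-backtracking polynomials}
For a colour $c$, define
\[
F_0=1,\qquad F_1=x,\qquad F_2=x^2-d_c,\qquad F_{j+1}=xF_j-(d_{c+j-1}-1)F_{j-1}\quad(j\ge2),
\]
and put $f=\sum_{j\in\cJ}F_j$. The polynomial $f$ is monic of degree $\ell$, and its monomials have degrees in $\cJ$. Let $\ev_c$ be the linear form on polynomials given by $\ev_c(x^j)=d_cd_{c+1}\cdots d_{c+j-1}$.

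\begin{lemma}\label{lem:poly}
The polynomial $f$ does not depend on $c$, and $\ev_c(f)=N_{c+\ell}$.
\end{lemma}

\begin{proof}
For the first statement we may assume that $\varepsilon=2$ and $\ell$ is odd. We have $F_1=x$ and $F_3=x^3-(d_0+d_1-1)x$. For $j\ge3$, the recursion gives
\[
F_{j+2}=(x^2-d_0-d_1+2)F_j-(d_0-1)(d_1-1)F_{j-2}.
\]
So $F_j$ is independent of $c$ for odd $j$.

All monomials of $F_j$ have the parity of $j$, so $\ev_c(xF_j)=d_{c+j}\ev_c(F_j)$. By induction $\ev_c(F_j)=b_j(c)$, and the second statement follows.
\end{proof}

\subsection{Reduction of multigraphs}
We now allow loops and parallel edges, with the same condition on colours. The \emph{size} of a multigraph is its number of vertices plus its number of edges. Pieces are defined as before.

Given vertices $y,z$ of $K$, let $K[j]$ be obtained by joining them with a new path of length $j$. For $j=0$ we identify them instead. For a function $h$ and a polynomial $g=\sum g_jx^j$, put $h(K[g])=\sum g_jh(K[j])$. Consider the following rules.
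\begin{itemize}
\item[(R1)] $h(K)=N_{c(v)}h(K-v)$ if $v$ is isolated.
\item[(R2)] $h(K)=d_{c(y)}h(K-v)$ if $v$ has valency one and its neighbour is $y$.
\item[(R3)] $h(K[f])=h(K)$ if $c(z)=c(y)+\ell$.
\end{itemize}
Since $f$ is monic, each piece of a multigraph gives an expression for its value in terms of smaller multigraphs.

\begin{lemma}\label{lem:confl}
Suppose that $h$ is defined, and satisfies {\rm(R1)--(R3)}, on the multigraphs of size less than that of $K$. Then all pieces of $K$ give the same value for $h(K)$.
\end{lemma}

\begin{proof}
Consider the subgraph induced on the vertices of valency at most two. Suppose that the inner vertices of two pieces lie in different components of it. Then each piece is still a piece in every term produced by reducing the other. Reducing both, in either order, gives the same combination. So it remains to compare the pieces within one component $Q$. There are three cases.

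\emph{First case: $Q$ is the interior of a path $v_0,\dots,v_M$ with both ends outside $Q$.} Write $K=K_0[M]$. The pieces in $Q$ are the threads from $v_a$ to $v_{a+\ell}$. Reducing one of them, and then removing the two pendant paths by (R2), gives
\[
h\big(K_0[x^M-x^{M-\ell}f]\big)+h(K_0)\prod_{i<a}d_{c(v_i)}\prod_{i>a+\ell}d_{c(v_i)}.
\]
This does not depend on $a$, because $d_{c(v_a)}=d_{c(v_{a+\ell+1})}$.

\emph{Second case: $Q$ is a pendant path $v_1,\dots,v_M$ attached at $v_0$, or a component $v_0,\dots,v_M$ of $K$ which is a path.} We may assume that $M\ge1$. Let $K_0=K-\{v_1,\dots,v_M\}$ and $c_i=c(v_i)$. Reducing at $v_M$ gives $\ev_{c_0}(x^M)h(K_0)$. Reducing the thread from $v_a$ to $v_{a+\ell}$ gives
\[
\ev_{c_0}(x^a)\,\big(\ev_{c_a}(x^\ell-f)+N_{c_{a+\ell}}\big)\,\ev_{c_{a+\ell}}(x^{M-a-\ell})\,h(K_0).
\]
This is the same value, by Lemma \ref{lem:poly}. If $Q$ is a component, one may also reduce at $v_0$. The result is again the same, since \eqref{eq:N} gives $N_{c_M}\prod_{i\ge1}d_{c_i}=N_{c_0}\prod_{i<M}d_{c_i}$.

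\emph{Third case: $Q$ is a component of $K$ which is a cycle, of length $M$.} Its threads are permuted transitively by the automorphisms of $K$, unless $\varepsilon=2$ and $\ell$ is even. In that case $d_0=d_1$ and $N_0=N_1$. Reducing a thread replaces $Q$ by a combination of cycles of lengths $M-\ell+j$ and a path of length $M-\ell$, where a cycle of length zero means an isolated vertex. The values of these do not depend on the colour of the ends of the thread.
\end{proof}

For a partition $\pi$ of $V(K)$ into monochromatic classes, let $K/\pi$ be the quotient multigraph, with all edges kept. A function $h$ determines a function $\varphi$ by
\begin{equation}\label{eq:mob}
h(K)=\sum_\pi\varphi(K/\pi).
\end{equation}
If $\pi$ is not discrete, then $K/\pi$ is smaller than $K$. Let $K^s$ be obtained from $K$ by merging parallel edges.

Now fix the values prescribed in Theorem \ref{thm:free}, and prescribe the value $0$ on the confined graphs with a short cycle. We define $h$ and $\varphi$ by induction on the size, starting from $h(\emptyset)=1$. If $K$ has a piece, we use Lemma \ref{lem:confl}. If it has none, we proceed as follows:
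\begin{itemize}
\item if $K$ has a loop, put $h(K)=0$;
\item if $K$ has parallel edges but no loop, put $h(K)=h(K^s)$;
\item if $K$ is simple, choose $h(K)$ so that $\varphi(K)$ has the prescribed value.
\end{itemize}

\begin{lemma}\label{lem:simple}
The functions $h$ and $\varphi$ vanish on multigraphs with a loop, and are unchanged when parallel edges are merged.
\end{lemma}

\begin{proof}
By M\"obius inversion of \eqref{eq:mob}, it suffices to treat $h$. We use induction on the size. For a multigraph without pieces, the statement follows from the definition. A loop survives the reduction of any piece, which proves the first statement.

Let $e,e'$ be parallel edges of a loopless multigraph $K$ which has a piece. If no inner vertex of the piece lies on $e$, then it is also a piece of $K-e'$. The two reductions agree term by term, by induction.

Otherwise $\ell=2$, and the piece is a vertex $v$ joined to a vertex $y$ by $e$ and $e'$. Write $d$ for the common valency. Then $f=x^2-(d-1)$ if $\varepsilon=2$, and $f=x^2+x-(d-1)$ if $\varepsilon=1$. The term $x$ produces a loop, so (R3) gives $h(K)=d\,h(K-v)$. By (R2) this equals $h(K-e')$.
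\end{proof}

\subsection{From homomorphisms to embeddings}
Let $W_j(G;y,z)$ be the sum of $\varphi(G\cup P)$ over all walks $P$ of length $j$ over $G$ from $y$ to $z$. Walks that use a loop contribute zero. Let $B_j(G;y,z)$ be the same sum restricted to the non-backtracking walks $(u_0,\dots,u_j)$, that is, those with $u_{i-1}\ne u_{i+1}$ for all $i$.

\begin{lemma}\label{lem:walks}
The function $\varphi$ satisfies {\rm(C1)} and {\rm(C2)}. Moreover, for all $y,z\in G$ with $c(z)=c(y)+\ell$, possibly equal,
\begin{equation}\label{eq:nb}
\sum_{j\in\cJ}B_j(G;y,z)=\varphi(G).
\end{equation}
\end{lemma}

\begin{proof}
A partition of $V(K[j])$ amounts to a partition $\pi$ of $V(K)$ together with a walk of length $j$ over $K/\pi$. Hence $h(K[j])=\sum_\pi W_j(K/\pi;y,z)$. Writing $f=\sum f_jx^j$, rule (R3) becomes
\[
\sum_\pi\Big(\sum_jf_jW_j(K/\pi;y,z)-\varphi(K/\pi)\Big)=0.
\]
By induction on the number of vertices, each bracket is zero. So $\sum_jf_jW_j(G;y,z)=\varphi(G)$. The same argument turns (R1) and (R2) into (C1) and (C2).

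It remains to show that $B_j$ is obtained from $F_j$, formed with $c=c(y)$, by replacing each $x^i$ with $W_i$. This is clear for $j\le1$. By Fubini's rule,
\[
\sum_uW_i(G+uz;y,u)=W_{i+1}(G;y,z).
\]
Similarly, $\sum_uB_j(G+uz;y,u)$ is a sum over the walks $(u_0,\dots,u_{j+1})$ which can backtrack only at the last step. Those which do not backtrack give $B_{j+1}$.

For the other walks we have $u_{j-1}=z$, and we sum over $u_j$ using (C2). If $j=1$, this gives $d_cB_0$. If $j\ge2$, the choice $u_j=u_{j-2}$ is excluded. That choice leaves the graph unchanged, so we obtain $(d_{c+j-1}-1)B_{j-1}$. This is the recursion that defines $F_j$.
\end{proof}

\begin{lemma}\label{lem:short}
The function $\varphi$ satisfies {\rm(C0)} and {\rm(C3)}.
\end{lemma}

\begin{proof}
We prove (C0) by induction on the number of vertices. Let $G$ have a short cycle $Z$. If $G$ is confined, then $\varphi(G)=0$ by prescription. Otherwise, let $G'$ be obtained by deleting the inner vertices of a piece. Apply (C1), (C2) or \eqref{eq:nb} to $G'$. One term is $\varphi(G)$, and all the others involve graphs which contain $G'$ and have fewer vertices than $G$. If $Z\subseteq G'$, these all vanish by induction.

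If $Z\not\subseteq G'$, the piece is a thread contained in $Z$, say from $y$ to $z$. The rest of $Z$ is a path $P_0\subseteq G'$ from $y$ to $z$ with length in $\cJ$. It has length zero if $y=z$. Its term in \eqref{eq:nb} is $\varphi(G')$, which cancels the right side.

For every other walk $P$ in \eqref{eq:nb}, the graph $P_0\cup P$ has at most $2\ell$ edges and contains two distinct non-backtracking walks from $y$ to $z$. It is therefore not a forest, and so it has a short cycle. By induction, all these terms vanish except possibly $\varphi(G)$. Hence $\varphi(G)=0$.

A non-backtracking walk of length at most $\ell$ which is not a path contains a short cycle. So (C3) follows from (C0) and \eqref{eq:nb}.
\end{proof}

\subsection{Size of the interpolated census}
Here $\varphi$ is again the interpolated census, and $\psi=\varphi/w$.

\begin{lemma}\label{lem:est}
Let $G$ be open and without short cycles, and let it have $k$ vertices, with $16k^2\le\delta$. Then $|\psi(G)-1|\le8k^2/\delta\le1/2$.
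\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By the induction hypothesis and Proposition \ref{prop:vanish}, $|\psi(H)|\le2$ for every graph $H$ with fewer than $k$ vertices.

Let $G'$, with $k'$ vertices, be obtained by deleting the inner vertices of a piece of $G$. It is open and has no short cycle. Since $(k-k')k\le k^2-k'^2$, it suffices to show that
\begin{equation}\label{eq:step}
|\psi(G)-\psi(G')|\le 8(k-k')k/\delta.
\end{equation}

If the piece is an isolated vertex of colour $c$, then (C1) gives $\psi(G)=(1-k'_c/N_c)\psi(G')$. Here $k'_c$ is the number of vertices of $G'$ of colour $c$. If the piece has valency one and is attached at a vertex $y$ of colour $c$, then (C2) gives
\[
\psi(G)=\Big(1-\frac{\deg_{G'}y}{d_c}\Big)\psi(G')-\frac1{N_{c+1}}\sum_u\psi(G'+yu),
\]
where $u\neq y$ runs over the vertices of $G'$ of colour $c+1$ that are not adjacent to $y$. In both cases the difference is at most $2k'/\delta$, which proves \eqref{eq:step}.

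Now let the piece be a thread from $y$ to $z$, and put $c=c(y)$. Then $k=k'+\ell-1$. Since $N_{c+i}\,p=d_{c+i-1}$, we have
\[
\kappa:=\frac{w(G)}{w(G')}=p\prod_{i=1}^{\ell-1}d_{c+i-1}=\frac{d_c\cdots d_{c+\ell-1}}{N_{c+\ell}}.
\]
The definition of $N_{c+\ell}$ gives $(1-1/\delta)^{\ell-1}\le\kappa^{-1}\le\sum_{i\ge0}\delta^{-i}$. Hence $|\kappa^{-1}-1|\le2(\ell-1)/\delta$. By (C3),
\[
\psi(G)=\kappa^{-1}\psi(G')-\sum_P\frac{w(G'\cup P)}{w(G)}\,\psi(G'\cup P),
\]
where $P$ runs over the paths of (C3) with at most $\ell-2$ new vertices.

No such $P$ is contained in $G'$, since it would form a short cycle with the thread. So if $P$ has $r$ new vertices, it has at least $r+1$ new edges. A new vertex in position $i$ contributes the factor $N_{c+i}$ to $w$. Comparing with the product for $\kappa$, we get
\[
w(G'\cup P)/w(G)\le\delta^{-(\ell-1-r)}.
\]
The number of paths with $r$ new vertices is at most
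\[
\sum_{j=r+1}^{\ell}\binom{j-1}{r}k'^{\,j-1-r}\le\binom{\ell}{r+1}k'^{\,\ell-1-r}.
\]
Therefore the coefficients in the sum over $P$ add up to at most $(1+k'/\delta)^\ell-1$. This is at most $2\ell k'/\delta$, because $\ell k'\le k^2\le\delta$. Altogether
\[
|\psi(G)-\psi(G')|\le\frac{4(\ell-1)+4\ell k'}{\delta}\le\frac{8(\ell-1)k}{\delta},
\]
which is \eqref{eq:step}.
\end{proof}

\section{Appendix}\label{sec:app}

The following observations show that the restrictions in our statements are needed.

\subsection{Divisibility for Moore graphs}
Proposition \ref{prop:div} does not extend to all Moore structures. Let $\varepsilon=1$ and $\ell=2$, with valency $d$. The counting rules give the value $(d^2+1)d(d-1)^2$ for a path with three edges. By (C0) and (C3) they give the same value for the pentagon. The pentagon has ten automorphisms, but this number is not divisible by $5$ when $d\equiv4\bmod5$. So divisibility excludes some Moore graphs which linear inequalities of small degree cannot exclude.

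\subsection{Squares and confined subgraphs}
A thick generalized quadrangle of order $(s,t)$ satisfies Higman's inequality $t\le s^2$. Cameron \cite{Cam} proved it by a counting argument whose last step is the non-negativity of a variance. Theorem \ref{thm:refut} applies to every $t>s^2$, so that step cannot be replaced by Sherali--Adams reasoning of degree at most $\sqrt{s+1}/8$.

Janzer \cite{Jan} proved that for every $\eta>0$ there is a $3$-regular graph $K$ such that every $K$-free graph on $v$ vertices has $O(v^{4/3+\eta})$ edges. The incidence graph of a projective plane has on the order of $v^{3/2}$ edges. So every sufficiently large plane contains a fixed confined graph. Hence, for large $n$, the interpolated census is not the census of a genuine plane, even when $n$ is a prime power. By the last statement of Theorem \ref{thm:refut}, this consequence of Janzer's theorem has no Sherali--Adams proof of small degree either.

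\end{document}
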